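# A short proof of Gorsky's comparison theorem for semi-derived and derived Hall algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorsky's theorem says that the semi-derived Hall algebra of a Frobenius category is free over a quantum torus. After an Euler twist, it is a twisted tensor product of a group algebra with the derived Hall algebra of the stable category. We prove this in full generality from the Krull–Schmidt theorem and one four-term exact sequence. We also make the twist of the tensor product explicit, determine exactly when rescaling removes it, and give a category in which no rescaling does.

## 1. Statement

### Definitions

Let $\mathcal F$ be an essentially small, idempotent complete Frobenius category with finite Hom sets. Let $\mathcal P$ be its subcategory of projective-injective objects. Write $\underline{\mathcal F}$ for the stable category, $\underline{\operatorname{Hom}}$ for its morphism groups, $\Sigma$ for its suspension, and $\Omega=\Sigma^{-1}$ for the syzygy functor [Ha].

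Put $L=K_0(\mathcal P)$ and $R=\mathbb Q[L]$, with basis $t^\lambda$ for $\lambda\in L$. Denote classes by $\bar P\in L$ and $\hat M\in K_0(\mathcal F)$, and let $\iota:L\to K_0(\mathcal F)$ be the natural map.

Write $E_\xi$ for the middle term of an extension $\xi$. The Hall algebra $\mathcal H$ has the isomorphism classes $[M]$ of $\mathcal F$ as a $\mathbb Q$-basis, with the associative product [Hu]
$$[A]\diamond[B]=\frac1{|\operatorname{Hom}(A,B)|}\sum_{\xi\in\operatorname{Ext}^1(A,B)}[E_\xi].$$
The *semi-derived Hall algebra* $\mathcal{SDH}$ is its localization at all $[P]$ with $P\in\mathcal P$. Both algebras are graded by $K_0(\mathcal F)$. The $[P]$ span a subalgebra $\mathcal H(\mathcal P)$. Its localization at these elements is the *quantum torus* $\mathbb T$, a twisted group algebra of $L$.

The stable category is *left locally homologically finite* if
$$\underline{\operatorname{Hom}}(A,\Omega^iB)=0\quad\text{for } i\gg0,\ \text{for each pair }A,B.\tag{LF}$$
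In that case put
$$c(A,B)=\prod_{i\ge0}|\underline{\operatorname{Hom}}(A,\Omega^iB)|^{(-1)^{i+1}},\qquad w(A,B)=|\operatorname{Hom}(A,B)|\,c(A,B).$$
The function $w$ is Gorsky's *relative Euler form*. We prove below that it is bimultiplicative on $K_0(\mathcal F)$. The algebra $\mathcal{SDH}_{tw}$ is $\mathcal{SDH}$ with the product $a*b=w(\deg a,\deg b)\,a\diamond b$ on homogeneous elements.

The *derived Hall algebra* $\mathcal{DH}$ has a basis $u_M$ indexed by the isomorphism classes of $\underline{\mathcal F}$, which we call stable classes. Its product, normalized as in [G], is
$$u_Au_B=c(A,B)\sum_{f\in\underline{\operatorname{Hom}}(A,\Sigma B)}u_{\Sigma^{-1}\operatorname{Cone}(f)}.$$

Apply $\operatorname{Hom}(A,-)$ to a conflation $B\rightarrowtail I\twoheadrightarrow\Sigma B$ with $I\in\mathcal P$. A map $A\to\Sigma B$ factors through a projective exactly when it lifts to $I$. Hence $\operatorname{Ext}^1(A,B)\cong\underline{\operatorname{Hom}}(A,\Sigma B)$, and this group is finite. By the definition of the triangles of $\underline{\mathcal F}$, the product becomes
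$$u_Au_B=c(A,B)\sum_{\xi\in\operatorname{Ext}^1(A,B)}u_{E_\xi}.\tag{1}$$

Choose a representative $M_\alpha\in\mathcal F$ of each stable class $\alpha$. For $M$ in the class $\alpha$, Lemma 1 below gives a well-defined element
$$d(M)=\bar P-\bar Q\in L,\qquad\text{where } M\oplus Q\cong M_\alpha\oplus P,\quad P,Q\in\mathcal P.$$
The *twisted tensor product* $\mathcal{DH}\otimes^dR$ is the $R$-module $\mathcal{DH}\otimes R$ with the $R$-bilinear product
$$(u_\alpha\otimes1)(u_\beta\otimes1)=c(M_\alpha,M_\beta)\sum_{\xi\in\operatorname{Ext}^1(M_\alpha,M_\beta)}u_{E_\xi}\otimes t^{d(E_\xi)}.\tag{2}$$

**Theorem.**

**(a)** *For every choice of representatives, the $[M_\alpha]$ form a basis of $\mathcal{SDH}$ as a left $\mathbb T$-module and as a right $\mathbb T$-module.*

**(b)** *Assume* (LF). *Then $\mathcal{SDH}_{tw}$ is an $R$-algebra via $t^{\bar P}\mapsto[P]$, and every choice of representatives yields an isomorphism of $R$-algebras*
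$$\Phi:\mathcal{SDH}_{tw}\xrightarrow{\ \sim\ }\mathcal{DH}\otimes^dR,\qquad[M]\mapsto u_M\otimes t^{d(M)}.$$
*In particular, $\mathcal{SDH}_{tw}/([P]-1:P\in\mathcal P)\cong\mathcal{DH}$.*

**(c)** *Assume* (LF). *Every homomorphism $r:K_0(\mathcal F)\to L$ with $r\iota=1$ yields an $R$-algebra isomorphism onto the ordinary tensor product,*
$$\mathcal{SDH}_{tw}\xrightarrow{\ \sim\ }\mathcal{DH}\otimes R,\qquad[M]\mapsto u_M\otimes t^{r(\hat M)}.$$

### Previous work

Derived Hall algebras are due to Toën [T] and Xiao–Xu [XX]. Gorsky [G] defined $\mathcal{SDH}$, generalizing a construction of Bridgeland [B]. Part (a) is his Theorem 3.7. Part (b) is his main result, Theorem 4.2, with the "appropriately twisted tensor product" of his abstract written out. Contu [C] quotes the journal version of that theorem in the quotient form at the end of (b).

For bounded complexes over a hereditary category, Lin–Peng [LP] and Zhang [Z] give explicit tensor decompositions by generators and relations, in a different normalization. They also use the fact that twisting makes the inverted classes central. Their correction factors are the model for (c).

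The only proof of the general theorem that I know is Gorsky's. It has four preparatory steps:

1. a comparison of all higher Ext groups of $\mathcal F$ and $\underline{\mathcal F}$;
2. a zigzag of conflations, to show that the $[M_\alpha]$ generate;
3. an embedding into a split Grothendieck group, to show that they are independent;
4. a comparison of two long exact sequences, to show that $w$ is bimultiplicative.

### What is new

The complete proof is Section 2. Steps 2 and 3 disappear because $\mathcal H$ is already free before localization, by a classical normal form. Steps 1 and 4 are replaced by the identity
$$w(A,B)\,w(A,\Omega B)=|\operatorname{Hom}(A,P)|$$
for a conflation $\Omega B\rightarrowtail P\twoheadrightarrow B$ with $P\in\mathcal P$. We use no higher Ext groups of $\mathcal F$ and no long exact sequence in $\underline{\mathcal F}$. The associativity of $\mathcal{DH}$ follows from the proof and is not an input.

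Sections 3 and 4 are not needed for the proof. They show that the formulation above is sharp. The displayed formula in Theorem 4.2 of the arXiv text of [G] has an unadorned tensor sign. **If that sign is read as the ordinary tensor product of algebras, the basis-matching map is not an algebra isomorphism unless $\underline{\mathcal F}=0$.** Rescaling the basis repairs this exactly when $\iota$ is split injective, and $\iota$ need not even be injective. I make no claim about abstract isomorphisms unrelated to the bases of objects.

## 2. Proof of the theorem

The category $\mathcal F$ is Krull–Schmidt, since it is idempotent complete with finite endomorphism rings. In particular, $L$ is free abelian on the indecomposable projectives. Call an object *reduced* if it has no nonzero projective summand. The first lemma is a classical Fitting argument.

**Lemma 1.** *Every object is isomorphic to $N\oplus P$ with $N$ reduced and $P\in\mathcal P$, both unique up to isomorphism. Stably isomorphic reduced objects are isomorphic.*

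*Proof.* The first assertion is the Krull–Schmidt theorem.

Let $N$ be reduced, and let $h\in\operatorname{End}(N)$ factor through a projective. Since $\operatorname{End}(N)$ is finite, some positive power of $h$ is idempotent. Its image is a summand of $N$ and a retract of a projective, so it is zero. Thus $h$ is nilpotent.

If $f$ and $g$ are stably inverse maps between reduced objects, then $1-gf$ and $1-fg$ are therefore nilpotent. So $gf$ and $fg$ are invertible, and $f$ is an isomorphism. ∎

**Lemma 2.** *Under* (LF), *the function $w$ is multiplicative on conflations in each variable.*

*Proof.* A conflation $\Omega B\rightarrowtail P\twoheadrightarrow B$ with $P\in\mathcal P$ gives an exact sequence
$$0\to\operatorname{Hom}(A,\Omega B)\to\operatorname{Hom}(A,P)\to\operatorname{Hom}(A,B)\to\underline{\operatorname{Hom}}(A,B)\to0.$$
The product $c(A,B)\,c(A,\Omega B)$ telescopes to $|\underline{\operatorname{Hom}}(A,B)|^{-1}$. Counting elements gives
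$$w(A,B)\,w(A,\Omega B)=|\operatorname{Hom}(A,P)|.$$

Fix a conflation $A_1\rightarrowtail A_2\twoheadrightarrow A_3$. Since $P$ is injective, the right side is multiplicative on it. Hence $w(-,B)$ is multiplicative on it if and only if $w(-,\Omega B)$ is.

Replacing $B$ by a high syzygy, we may thus assume that $\underline{\operatorname{Hom}}(A_j,\Omega^iB)=0$ for $j=1,2,3$ and all $i\ge-1$. Then $w(A_j,B)=|\operatorname{Hom}(A_j,B)|$ and $\operatorname{Ext}^1(A_3,B)=0$. So $w(A_2,B)=w(A_1,B)\,w(A_3,B)$.

Since $\underline{\operatorname{Hom}}(A,\Omega^iB)\cong\underline{\operatorname{Hom}}(\Sigma^iA,B)$, passing to $\mathcal F^{op}$ exchanges the two variables of $w$. This proves the other half. ∎

**Proof of (a).** For $P\in\mathcal P$, all extensions with $P$ as an end term split. Hence
$$[P]\diamond[M]=\frac{[P\oplus M]}{|\operatorname{Hom}(P,M)|},\qquad[M]\diamond[P]=\frac{[P\oplus M]}{|\operatorname{Hom}(M,P)|}.$$
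By Lemma 1, the reduced classes $[N]$ therefore form a basis of $\mathcal H$ over $\mathcal H(\mathcal P)$, on either side.

The same formulas show that $[P]$ is a non-zero-divisor with $[P]\diamond\mathcal H=\mathcal H\diamond[P]$. So $\mathcal{SDH}$ is a ring of fractions of $\mathcal H$. Clearing denominators shows that the $[N]$ form a basis of it over $\mathbb T$.

By Lemma 1, each stable class $\alpha$ contains exactly one reduced $N$ up to isomorphism, and $M_\alpha\cong N\oplus P$ for some $P\in\mathcal P$. Thus $[M_\alpha]$ differs from $[N]$ by a unit of $\mathbb T$. ∎

**Proof of (b).** By Lemma 2, the product $*$ is well defined and associative. The factor $|\operatorname{Hom}(A,B)|$ cancels in it, leaving
$$[A]*[B]=c(A,B)\sum_{\xi\in\operatorname{Ext}^1(A,B)}[E_\xi].\tag{3}$$
In particular, $[P]*[M]=[P\oplus M]=[M]*[P]$ for $P\in\mathcal P$.

Twisting changes products of homogeneous elements only by nonzero scalars. So the $[P]$ remain invertible, and their inverses together with the $[M]$ still generate the algebra. The $[P]$ are therefore central units, which defines the $R$-algebra structure. For the same reason, (a) shows that the elements $t^\lambda*[M_\alpha]$ form a $\mathbb Q$-basis.

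Hence $\Phi(t^\lambda*[M_\alpha])=u_\alpha\otimes t^\lambda$ defines an $R$-linear bijection. For $M$ in the class $\alpha$ we have $[M]=t^{d(M)}*[M_\alpha]$, so $\Phi[M]=u_M\otimes t^{d(M)}$. Applying $\Phi$ to (3) with $A=M_\alpha$ and $B=M_\beta$ gives (2), so $\Phi$ is multiplicative. Setting every $t^\lambda$ equal to $1$ turns (2) into (1), which gives the quotient statement. ∎

**Proof of (c).** Compose $\Phi$ with the $R$-linear bijection $u_\alpha\otimes1\mapsto u_\alpha\otimes t^{r(\hat M_\alpha)}$. Since $\hat M=\hat M_\alpha+\iota d(M)$, the composite sends $[M]$ to $u_M\otimes t^{r(\hat M)}$. It is multiplicative by (1) and (3), because $\hat E_\xi=\hat A+\hat B$. ∎

**Example.** Let $\mathcal F$ be the category of bounded complexes over an essentially small, idempotent complete additive category $\mathcal A$ with finite Hom sets. Give it the degreewise split exact structure. The map $M\mapsto\sum_i[M^i]z^i$ identifies $K_0(\mathcal F)$ with $K_0^{\rm split}(\mathcal A)[z^{\pm1}]$, and identifies $L$ with the multiples of $1+z$. So (c) applies with $r(f)=f-f(-1)$.

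## 3. When the twist can be removed

**Proposition 3.** *Assume* (LF), *and give $\mathcal{DH}\otimes R$ its ordinary product.*

1. *If $\underline{\mathcal F}\ne0$, then $\Phi$ is not multiplicative for this product, for any choice of representatives.*
2. *There is an $R$-algebra isomorphism $\mathcal{SDH}_{tw}\to\mathcal{DH}\otimes R$ sending each $[M_\alpha]$ into $u_\alpha\otimes R$ if and only if $\iota$ is split injective.*
3. *Every structure constant of (2) over $R$ is a scalar multiple of a single $t^\lambda$ if and only if $\iota$ is injective.*

*Proof.* (1) Suppose $\Phi$ is multiplicative. The terms of (2) have positive coefficients, so every $d(E_\xi)$ in (2) vanishes. Taking $\alpha=\beta=0$ gives $\bar M_0=d(M_0\oplus M_0)=0$, so $M_0=0$.

Now take $\beta\neq0$ and $\alpha=\Sigma\beta$. Let $\xi$ correspond to a stable isomorphism $M_\alpha\to\Sigma M_\beta$. Then $E_\xi$ is projective, and it is nonzero because $M_\beta$ embeds in it. Thus $d(E_\xi)=\bar E_\xi\neq0$, a contradiction.

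(2) Sufficiency is part (c) of the theorem. Conversely, such an isomorphism sends $[M_\alpha]$ to $u_\alpha$ times a unit of $R$. As $L$ is free abelian, the units of $R$ are the nonzero scalar multiples of the $t^\lambda$. So the isomorphism has the form
$$[M]\mapsto a_M\,u_M\otimes t^{r(M)},$$
where $a_M\in\mathbb Q^\times$ depends only on the stable class, and $r(P)=\bar P$ for $P\in\mathcal P$.

Apply it to (3). Terms in the same stable class have the same sign and cannot cancel. Therefore $r(E_\xi)=r(A)+r(B)$ for every $\xi$, and $r$ induces a left inverse of $\iota$.

(3) If $E_\xi$ in (2) has stable class $\gamma$, then
$$\iota d(E_\xi)=\hat M_\alpha+\hat M_\beta-\hat M_\gamma.$$
When $\iota$ is injective, this determines $d(E_\xi)$ from $\alpha,\beta,\gamma$.

For the converse we use Heller's standard description of equality in $K_0$. Suppose $P,Q\in\mathcal P$ satisfy $\hat P=\hat Q$ and $\bar P\ne\bar Q$. Write their difference as a signed sum of defining relations of $K_0(\mathcal F)$, and take direct sums of the conflations of each sign. We get conflations $B\rightarrowtail E\twoheadrightarrow A$ and $B'\rightarrowtail E'\twoheadrightarrow A'$ with
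$$P\oplus(A\oplus B\oplus E')\cong Q\oplus(E\oplus A'\oplus B').$$
Both bracketed objects occur in $[A\oplus A']*[B\oplus B']$. They have the same stable class and different values of $d$. Each factor of this product is some $t^\lambda*[M_\alpha]$, so a structure constant contains two different monomials. ∎

Part (1) locates the point that needs care in the arXiv proof of [G, Theorem 4.2]. That proof identifies the extensions whose middle term is isomorphic to $C$ with those whose middle term is stably isomorphic to $C$. The second set can be larger, and the factor $t^{d(E_\xi)}$ records the projective summands responsible.

## 4. A category in which no rescaling removes the twist

**Proposition 4.** *Over every finite field $k$ there is a $k$-linear Frobenius category as in Section 1, satisfying* (LF), *for which $\iota$ is not injective.*

We use the following case of a theorem of Iyama and Yang.

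**Silting reduction** [IY, Theorem 3.1]. *Let $\mathcal T$ be a Hom-finite $k$-linear triangulated category, and write $\operatorname{Hom}^n(U,V)=\operatorname{Hom}(U,V[n])$. Let $P\in\mathcal T$ satisfy $\operatorname{Hom}^{>0}(P,P)=0$. Suppose that for each $U$ we have $\operatorname{Hom}^n(P,U)=0=\operatorname{Hom}^n(U,P)$ for $n\gg0$. Put*
$$\mathcal Z=\{Z\in\mathcal T:\operatorname{Hom}^{>0}(P,Z)=0=\operatorname{Hom}^{>0}(Z,P)\}.$$
*Then the natural functor from the additive quotient $\mathcal Z/\operatorname{add}P$ to the Verdier quotient $\mathcal U=\mathcal T/\operatorname{thick}(P)$ is an equivalence.*

*Proof of Proposition 4.*

**Step 1: the ambient category.** Let $S=k[x,y]$ be the dg algebra with $x,y$ in degree $2$ and zero differential. Consider dg $S$-modules that are finitely generated and free as graded modules. Let $\mathcal G$ be the category of arrows $(M\to N)$ between such modules that are split injective as maps of graded modules. Equivalently, its objects are the dg modules over the triangular $2\times2$ matrix algebra of $S$ that are finitely generated and projective as graded modules.

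Take as conflations the sequences that split after forgetting differentials. As usual for dg modules, $\mathcal G$ is then an idempotent complete Frobenius category. Its projective-injectives are the contractible objects, and its stable category is the homotopy category $\mathcal K$.

Each Hom complex is a finitely generated graded $S$-module. Thus $\mathcal G$ and $\mathcal K$ have finite Hom sets, and in $\mathcal K$
$$\operatorname{Hom}^n(U,V)=0\quad\text{for }n\ll0.\tag{4}$$

Let $K_x$ and $K_y$ be the cones of $x,y:S[-2]\to S$. Then $K=K_x\otimes_SK_y$ is the Koszul resolution of $k$. Define
$$iM=(M\to\operatorname{Cone}(1_M)),\qquad jN=(0\to N),$$
$$P=(K\xrightarrow{1}K),\qquad X=iK_y,\qquad Y=jK_x.$$
There are triangles
$$X[-2]\xrightarrow{x}X\to iK\to,\qquad Y[-2]\xrightarrow{y}Y\to jK\to,\qquad jK\to P\to iK\to.\tag{5}$$
Hence $\mathcal T=\operatorname{thick}(X,Y)\subset\mathcal K$ contains $P$.

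Maps $P\to(M\to N)$ are maps $K\to M$, and maps $(M\to N)\to P$ are maps $N\to K$. The same holds for Hom complexes. Therefore
$$\operatorname{Hom}^*(P,jN)=0=\operatorname{Hom}^*(iM,P),\tag{6}$$
$$\operatorname{Hom}^*(P,P)\cong\operatorname{Hom}^*(P,iK)\cong\operatorname{Hom}^*(jK,P)\cong H^*\operatorname{End}_S(K).\tag{7}$$
The last space is $\operatorname{Hom}_S(K,k)$. It has dimensions $1,2,1$ in degrees $-2,-1,0$ and vanishes elsewhere.

Both $x$ and $y$ act null-homotopically on $P$. So for every $U$, the finitely generated $S$-modules $\operatorname{Hom}^*(P,U)$ and $\operatorname{Hom}^*(U,P)$ are finite-dimensional. Silting reduction thus applies to $\mathcal T$ and $P$.

**Step 2: the Frobenius category.** Let $\mathcal F\subset\mathcal G$ be the full subcategory of objects lying in $\mathcal Z$. It is closed under extensions and summands, so it is an idempotent complete exact category. Since $\operatorname{Ext}^1_{\mathcal F}=\operatorname{Hom}^1$, the object $P$ and all contractible objects are projective-injective in $\mathcal F$.

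Given $Z\in\mathcal F$, choose a map $P^m\to Z$ that is surjective on $\operatorname{Hom}^0(P,-)$. Choose also a deflation $C\twoheadrightarrow Z$ in $\mathcal G$ with $C$ contractible. Their sum $P^m\oplus C\to Z$ is a deflation in $\mathcal G$, and its kernel $Z'$ lies in a triangle
$$Z'\to P^m\to Z\to.\tag{8}$$
Applying $\operatorname{Hom}^*(P,-)$ and $\operatorname{Hom}^*(-,P)$ shows that $Z'\in\mathcal Z$. The chosen surjectivity is what gives $\operatorname{Hom}^1(P,Z')=0$. Dually, $Z$ has an inflation in $\mathcal F$ into an object of the form $P^m\oplus C$.

Thus $\mathcal F$ is Frobenius, its projective-injectives are the summands of the objects $P^m\oplus C$, and
$$\underline{\mathcal F}=\mathcal Z/\operatorname{add}P\simeq\mathcal U.$$
By (8), $\Omega Z\cong Z[-1]$ in $\mathcal U$.

**Step 3: condition (LF).** We must show that $\operatorname{Hom}_{\mathcal U}(U,V[n])=0$ for $n\ll0$. This condition is preserved by shifts, cones and summands in each variable. So it suffices to take $U,V\in\{X,Y\}$.

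The Verdier quotient does not change $\operatorname{Hom}^*(U,V)$ if $\operatorname{Hom}^*(U,P)=0$ or $\operatorname{Hom}^*(P,V)=0$. By (4) and (6), only the pair $(U,V)=(Y,X)$ remains.

Multiplication by $x$ is a natural transformation $1\to[2]$ on $\mathcal T$, and hence on $\mathcal U$. It vanishes on $Y$. Every $f:Y\to X[n]$ in $\mathcal U$ therefore satisfies $x\circ f=f[2]\circ x=0$. By (5), $f$ factors through $iK[n+1]$, which is isomorphic to $jK[n+2]$ in $\mathcal U$. By (6) and (4),
$$\operatorname{Hom}_{\mathcal U}(Y,jK[n+2])=\operatorname{Hom}^{n+2}(Y,jK)=0\quad\text{for }n\ll0.$$
This proves (LF).

**Step 4: the kernel of $\iota$.** Let $G$ be the quotient of $K_0(\mathcal F)$ by the classes of contractible objects. By Lemma 1 applied to $\mathcal G$, homotopy equivalent objects of $\mathcal F$ have the same class in $G$. Every triangle of $\mathcal K$ is isomorphic to one coming from a conflation. So triangles with all three terms in $\mathcal Z$ give additive relations in $G$. In particular, $Z$ and $Z[1]$ have opposite classes whenever both lie in $\mathcal Z$.

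By (6) and (7), $iK[n]$ and $jK[-n]$ lie in $\mathcal Z$ for all $n\ge0$. By (6) and the finite-dimensionality in Step 1, so do $X[n]$ and $Y[-n]$ for all large $n$.

For large $n$, the objects $X[n-2]$ and $X[n]$ thus have the same class in $G$. The first triangle in (5) shows that $iK[n]$ has class zero, and hence so does $iK$. Shifting the second triangle by $-n$ shows in the same way that $jK$ has class zero. By the third triangle, $P$ has class zero.

Consequently $\iota(\bar P-\bar C+\bar C')=0$ for some contractible objects $C$ and $C'$. By (7), $P$ is not contractible, so it has a non-contractible indecomposable summand. Since $L$ is free on the indecomposable projectives, $\bar P-\bar C+\bar C'\ne0$. ∎

By Proposition 3, no rescaling of the basis turns (2) into the ordinary tensor product for this category. The exponent $d(E_\xi)$ is not even determined by the three stable classes in the extension. A twist depending on $\xi$, as in (2), is therefore needed in the generality of the theorem.
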